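# Sharp speed limits for coherent quantum Zeno dynamics and the tight-binding systems that reach them

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order coherent quantum Zeno dynamics moves an excitation between the ends of a chain while the sites in between stay almost empty. We determine how fast such a transfer can be. For every time-independent tight-binding network of length $d$ and maximal velocity $v$, the transfer time $T$ and the peak leakage $\delta$ obey $T\delta\ge(2\pi/\sqrt3-o(1))\,d/v$ as $d\to\infty$, $\delta\to0$ and the fidelity tends to one. If the leakage bound must hold for both ends, the constant becomes $\pi^2/2$. Both constants are sharp. The uniform chain with weak end bonds has constant $2\pi$. Five weakly joined chains reach the optimum, and are faster by a factor $\sqrt3$ at equal leakage.

## I. Introduction

A strong coupling can confine a quantum evolution to a small subspace, much as frequent measurements do [1]. Mei [2] sorted this coherent quantum Zeno dynamics (QZD) by its order in the ratio $\lambda$ of weak to strong coupling. The first-order type (FC-QZD) was shown to connect the ends of a uniform chain with an even number $N$ of sites, bulk coupling $J$ and end couplings $\lambda J$. The transfer takes $T=\pi/(2\lambda^2J)$. The leakage, which is the largest population outside the two ends, was fitted numerically as $4.3\,G^2$, where $G=\lambda\tan\big(\frac\pi2\frac{N-2}{N-1}\big)/\sqrt{N-1}$.

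The same chain had been proposed as a quantum wire by Wójcik *et al.* [3]. Almeida [4] studied its speed for other bulk couplings, and Kay and Tamon [5] proved high-fidelity transfer for weak edges attached to general graphs. For the dome chain, Morey *et al.* [6] bounded the intermediate population by a quantity that falls as $1/T$. General upper bounds on leakage across a gap are given in [7–9], and Yung [10] found the speed limit of perfect-transfer chains without a leakage constraint. To our knowledge, the shortest transfer time at a given leakage has not been determined. We find it here for all static networks and all orders of QZD.

A *network* is a finite set of sites with a time-independent Hamiltonian $H$. Each site has an integer position, and $H$ connects only sites whose positions differ by at most one. Sites of equal position form a *column*. The sender $|L\rangle$ is at position $0$ and the receiver $|R\rangle$ at position $d$. Any graph qualifies, with the distance from $L$ as position.

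With $X$ the position operator, the maximal velocity is $v=\|[X,H]\|$. Let $H_\pm$ be the parts of $H$ that raise and lower the position. Conjugation by $i^X$ shows that $v=\|H_++H_-\|$. Hence $v\le\|H\|$, and $v\le2J$ for a chain with couplings at most $J$. On-site energies and couplings inside a column are unrestricted.

Put $U(t)=e^{-iHt}$, $P=|L\rangle\langle L|+|R\rangle\langle R|$ and $Q=1-P$. The fidelity and the *one-way* and *two-way* leakages are
$$
F=|\langle R|U(T)|L\rangle|^2,\qquad
\delta_1=\max_{0\le t\le T}\|QU(t)|L\rangle\|^2,\qquad
\delta_2=\max_{0\le t\le T}\|QU(t)P\|^2 .
$$
The leakage of [2] is $\delta_1$. A *Zeno sequence* is a sequence of networks and times with

- **(I)** $F\to1$ and $d\to\infty$;
- **(II)** $\delta_1\to0$.

No relation between these rates is required, and the number of sites is arbitrary.

**Theorem.** *Every Zeno sequence satisfies*
$$
\text{(a)}\quad\liminf\frac{vT\delta_1}{d}\ge\frac{2\pi}{\sqrt3},
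\qquad\qquad
\text{(b)}\quad\liminf\frac{vT\delta_2}{d}\ge\frac{\pi^2}{2}.
$$
*Bound (b) also holds for $\delta_1$ if the networks are mirror symmetric, meaning that a unitary commuting with $H$ exchanges $|L\rangle$ and $|R\rangle$. Each constant is attained by a Zeno sequence.*

The order $d/(v\delta)$ is easy to anticipate. Clip $X$ to the interval $[1,d-1]$. Its mean then changes at a rate of at most $v\delta_1$, so $vT\delta_1\ge(d-2)F$. The content of the theorem is the exact constants and the systems that reach them.

| System | Limit of $vT\delta_1/d$ |
|---|---|
| Uniform chain of [2,3] | $2\pi\approx6.28$ |
| Best mirror-symmetric network | $\pi^2/2\approx4.93$ |
| Asymmetric single chain of Sec. IV B | at most $\pi(9+5\sqrt3)/12\approx4.62$ |
| Best network, realized in Sec. IV C | $2\pi/\sqrt3\approx3.63$ |

## II. From small leakage to coherent QZD

An effective Hamiltonian is usually derived from a spectral gap. A bound on all networks cannot assume one, so we derive it from the leakage alone. Below, $C$ denotes absolute constants and $A(t)=PU(t)P$ is regarded as a $2\times2$ matrix.

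**Lemma 1.** *Suppose $F\ge3/4$ and $\delta_1\le\delta$, with $\delta$ below an absolute constant. Then there is a Hermitian $2\times2$ matrix $h$ such that, for $|t|\le T$,*
$$
\|QU(t)P\|^2\le C\delta,\qquad \|A(t)-e^{-iht}\|\le C\delta. \tag{1}
$$

The second error is of the order of the leaked probability, rather than the leaked amplitude. The light cone can be refined to the same order.

**Lemma 2.** *Under the same assumptions, for each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that, for $d\ge6$ and $|t|\le\min\{T,(1-\varepsilon)d/v\}$,*
$$
|\langle R|U(t)|L\rangle|\le C\delta\,d^2e^{-c_\varepsilon d}. \tag{2}
$$

The proofs are in Appendices A and B.

## III. Speed limits of coherent QZD

Fix a Zeno sequence. For part (a), let $\delta=\delta_1$. For part (b), let $\delta$ be the larger of the peak leakages of $|L\rangle$ and $|R\rangle$. This is at most $\delta_2$, equals $\delta_1$ under mirror symmetry, and tends to zero by Lemma 1.

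Shift $H$ by a constant so that $h$ has eigenvalues $\pm\Omega$, with $\Omega>0$. Then $e^{-iht}=\cos\Omega t-i(h/\Omega)\sin\Omega t$, and $F\to1$ gives
$$
|h_{RL}|/\Omega\to1,\qquad|\sin\Omega T|\to1,\qquad\Omega T\ge\pi/2-o(1). \tag{3}
$$
It remains to bound $\Omega$ from above.

Fix $\varepsilon\in(0,1)$ and define the probe time
$$
\sigma=\min\{(1-\varepsilon)d/v,\ \delta/\Omega\}.
$$
Then $\sigma\Omega\le\delta$ and $\sigma/T\to0$. For each fixed integer $j$ and $e\in\{L,R\}$, Eq. (1) gives $\|A(j\sigma)-1\|=O(\delta)$. Therefore
$$
\|(U(j\sigma)-1)|e\rangle\|^2=\|QU(j\sigma)|e\rangle\|^2+o(\delta). \tag{4}
$$

We separate fast from slow motion with a Fejér filter of fixed order $K$:
$$
\Phi(y)=\Big(\frac{\sin Ky}{K\sin y}\Big)^2=\sum_{|j|<K}\frac{K-|j|}{K^2}\,e^{2ijy}.
$$
Define
$$
Y=1-\Phi(\sigma H),\qquad S=\sin\sigma H,\qquad\xi_e=Y|e\rangle .
$$
Since $0\le Y\le1$, Eqs. (1) and (4) give $\|\xi_e\|^2\le\langle e|Y|e\rangle\le C\delta+o(\delta)$.

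The first step is to show that the fast components must supply the whole transfer rate. Write $SY^2=S-p(\sigma H)$ with $p(y)=\sin y\,\Phi(y)(2-\Phi(y))$. We have
$$
\sin y\,\Phi(y)=K^{-2}\sum_{j=1}^K\sin(2j-1)y,
$$
so the Fourier coefficients of $p$ have absolute sum at most $3/K$. Also, $p$ is odd and $p'(0)=1$. Applying Eq. (1) to each Fourier term yields
$$
|\langle R|p(\sigma H)|L\rangle-\sigma h_{RL}|\le C\delta/K+o(\delta).
$$
On the other hand, $\langle R|S|L\rangle=o(\delta)$ by Lemma 2. With Eq. (3), this proves
$$
\sigma\Omega\le|\langle\xi_R|S\xi_L\rangle|+C\delta/K+o(\delta). \tag{5}
$$

### A. One-way transfer

We bound the right side of Eq. (5) by testing the leakage near the start and near the end of the transfer.

*Near the start.* Since $\|S|L\rangle\|=\frac12\|(U(2\sigma)-1)|L\rangle\|$, Eq. (4) gives
$$
\|S\xi_L\|^2\le\|S|L\rangle\|^2\le\delta/4+o(\delta). \tag{6}
$$

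*Near the end.* Let $t_*=\min\{T,\pi/(2\Omega)\}$, so that $\Omega t_*\to\pi/2$. Fix an integer $n$ and put $t_j=t_*-2j\sigma$ for $0\le j<n$. These times eventually lie in $[0,T]$. By Eqs. (1) and (3),
$$
A(t_j)|L\rangle=\zeta|R\rangle+o(1),\qquad\zeta=-ih_{RL}/|h_{RL}| .
$$
Apply the contraction $Y$ to $QU(t_j)|L\rangle=U(t_j)|L\rangle-A(t_j)|L\rangle$. Since $\|\xi_e\|=O(\sqrt\delta)$, we obtain
$$
\|U(t_j)\xi_L-\zeta\xi_R\|^2\le\delta+o(\delta). \tag{7}
$$

The cross term in Eq. (7) is small on average over $j$. Indeed, $|n^{-1}\sum_je^{2ijy}|\le1/(n|\sin y|)$, and $|\sin jy|\le|j\sin y|$ gives $1-\Phi(y)\le2K^2\sin^2y$. Hence
$$
\Big\|\frac1n\sum_jU(t_j)\xi_L\Big\|\le\frac{2K^2}{n}\|S|L\rangle\|\le\frac{CK^2}{n}\sqrt\delta .
$$
Average Eq. (7), take the limit along the sequence, and then let $n\to\infty$. The result is
$$
\|\xi_L\|^2+\|\xi_R\|^2\le\delta+o(\delta). \tag{8}
$$

Put $z=\|S\xi_L\|^2/\delta$. Equation (6) gives $z\le1/4+o(1)$. Since $\|S\|\le1$, Eq. (8) gives $\|\xi_R\|^2/\delta\le1-z+o(1)$. Thus
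$$
|\langle\xi_R|S\xi_L\rangle|^2/\delta^2\le z(1-z)+o(1)\le3/16+o(1).
$$
Inserting this into Eq. (5) and letting $K\to\infty$ shows that
$$
\limsup\sigma\Omega/\delta\le\sqrt3/4. \tag{9}
$$

The right side is below one, so eventually $\sigma=(1-\varepsilon)d/v$. Equations (3) and (9) then give $\liminf vT\delta/d\ge(1-\varepsilon)2\pi/\sqrt3$. Letting $\varepsilon\to0$ proves (a).

Equality requires $\|\xi_R\|\approx\sqrt3\,\|\xi_L\|$. This tells us how to build the optimal system in Sec. IV.

### B. Two-way transfer

The Fourier series of $|\sin y|$ gives the operator identity
$$
|S|=\frac2\pi\sum_{j\ge1}\frac{(U(2j\sigma)-1)^\dagger(U(2j\sigma)-1)}{4j^2-1},
\qquad\text{with}\quad\sum_{j\ge1}\frac1{4j^2-1}=\frac12 .
$$
For each fixed $j$, Eq. (4) now gives $\|(U(2j\sigma)-1)\xi_e\|^2\le\delta+o(\delta)$ for both ends. Uniformly in $j$, the same quantity is at most $4\|\xi_e\|^2=O(\delta)$. The Cauchy–Schwarz inequality and dominated convergence give
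$$
|\langle\xi_R|S\xi_L\rangle|\le\frac12\sum_{e=L,R}\langle\xi_e|\,|S|\,\xi_e\rangle\le\frac\delta\pi+o(\delta).
$$
Thus Eq. (9) holds with $1/\pi$ in place of $\sqrt3/4$. The same final step proves (b) and its mirror-symmetric version.

## IV. Optimal FC-QZD in tight-binding chains

Let $N\ge4$ be even, and consider
$$
H_\kappa=B+g_L(|1\rangle\langle2|+\text{h.c.})+g_R(|N-1\rangle\langle N|+\text{h.c.})+\kappa\Omega\,Q_0, \tag{10}
$$
where
$$
B=J\sum_{i=2}^{N-2}(|i\rangle\langle i+1|+\text{h.c.}),\qquad
g_L=\frac{\lambda J}{\sqrt r},\qquad g_R=\sqrt r\,\lambda J,\qquad\Omega=\lambda^2J .
$$
Here $Q_0$ projects onto the bulk sites $2,\dots,N-1$. The chain of [2] has $r=1$ and $\kappa=0$. We have $d=N-1$, and $v\le2J$ for small $\lambda$.

Take $\lambda\to0$ at fixed $N$, $r$ and $\kappa$, and write $\theta=\Omega t$. Appendix C shows that the following expansions hold uniformly for $0\le t\le T=\pi/(2\Omega)$. The part of the state on the two ends is
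$$
\cos\theta\,|1\rangle\mp i\sin\theta\,|N\rangle+O(\lambda^2), \tag{11}
$$
with a sign that depends only on $N$. The bulk population is
$$
\ell_\kappa(t)=\|u\|^2(1+\rho^2)-2\,\mathrm{Re}\big[e^{-i\kappa\theta}Z(t)\big]+O(\lambda^3). \tag{12}
$$
The function $Z(t)$ does not depend on $\kappa$, and
$$
\|u\|^2=\frac{(N-2)\lambda^2}{2r},\qquad\rho^2=\cos^2\theta+r^2\sin^2\theta,\qquad|Z(t)|\le\rho\,\|u\|^2 .
$$

The asymmetry $r$ and the offset $\kappa$ therefore leave the transfer time unchanged. The offset only rotates the interference term $Z$.

Average Eq. (12) over $\kappa=m-2j$, for $j=0,\dots,m$, with weights $2^{-m}\binom mj$. The factor $e^{-i\kappa\theta}$ becomes $\cos^m\theta$, so the average obeys
$$
\bar\ell_m(t)\le\|u\|^2\big(1+\rho^2+2\rho\cos^m\theta\big)+O(\lambda^3). \tag{13}
$$

### A. Uniform chain

For $r=1$ and $m=0$, Eq. (13) gives
$$
\delta_1\le2(N-2)\lambda^2+O(\lambda^3). \tag{14}
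$$
At $N=4$ and $\lambda=1/20$, the leading term is the value $0.01$ reported in [2]. Appendix C shows that Eq. (14) is saturated for long chains. Taking $\lambda\to0$ and then $N\to\infty$, we therefore have $vT\delta_1/d\to2\pi$. In this limit the fitted ratio $\delta_1/G^2\approx4.3$ is replaced by the exact value $\pi^2/2$.

### B. Asymmetric chain

Take $r=\sqrt3$ and $\kappa=1$. With $\Gamma=(-1)^X$, we have $\Gamma H_\kappa\Gamma=-H_{-\kappa}$. Since $H_\kappa$ is real, this implies $\ell_1=\ell_{-1}=\bar\ell_1$.

Substitute $\sqrt2\cos\theta=\sqrt3\sin\varphi$, so that $\rho=\sqrt3\cos\varphi$. The bracket in Eq. (13) becomes
$$
\frac52+\frac32\cos2\varphi+\frac3{\sqrt2}\sin2\varphi\le\frac{5+3\sqrt3}{2}.
$$
Hence
$$
\delta_1\le\frac{9+5\sqrt3}{12}(N-2)\lambda^2+O(\lambda^3).
$$
The leading term is below $0.736$ times that of Eq. (14), at the same transfer time.

For long chains, this design has a smaller constant than any mirror-symmetric network. Those networks include all chains with perfect end-to-end transfer [11], and in particular the dome chain of [6].

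### C. Five chains reach the one-way limit

Place five copies of the chain with $r=\sqrt3$ and $\kappa=0$ side by side. Join corresponding bulk sites of neighboring copies by rungs of strengths
$$
2\Omega,\quad\sqrt6\,\Omega,\quad\sqrt6\,\Omega,\quad2\Omega .
$$
The end sites get no rungs, and all on-site energies are zero. The sender and receiver are the two ends of the first copy.

The rung matrix is $2\Omega S_x$ for spin 2, the coupling pattern of [12]. Its eigenvalues are $\kappa\Omega$ with $\kappa=4,2,0,-2,-4$, and their weights on the first copy are $(1,4,6,4,1)/16$. Diagonalizing it splits the network exactly into the five chains $H_\kappa$. The bulk population is thus exactly $\bar\ell_4$.

By Eq. (11), the end amplitudes of these five chains agree up to $O(\lambda^2)$. Consequently $F\to1$, and the end sites of the other four copies hold a population of only $O(\lambda^4)$.

With $y=\cos^2\theta$, the bracket in Eq. (13) is
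$$
4-2y\Big(1-\sqrt{y^2(3-2y)}\Big).
$$
This is at most $4$, because $1-y^2(3-2y)=(1-y)^2(1+2y)\ge0$. Therefore
$$
\delta_1\le\frac{2}{\sqrt3}(N-2)\lambda^2+O(\lambda^3),\qquad
\frac{vT\delta_1}{d}\le\frac{2\pi}{\sqrt3}\,\frac{N-2}{N-1}+O(\lambda).
$$
Choosing $\lambda$ small enough for each $N$ gives a Zeno sequence that attains (a).

### D. A two-leg ladder reaches the two-way limit

For (b), equality requires the leakage to stay at its peak at every probe time $2j\sigma$. It should rise to a plateau instead of oscillating. Appendix D constructs a mirror-symmetric two-leg ladder with this behavior and with $vT\delta_2/d\to\pi^2/2$. This completes the proof of the theorem.

## V. Discussion

The proof explains why the uniform chain is not optimal. Starting on a bare end site excites a fast oscillation in the bulk, whose size is set by the sender's bond. Weakening that bond and strengthening the receiver's bond reduces the oscillation at no cost in rate. The rungs then prevent it from adding coherently to the larger bulk population near the end of the transfer.

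Higher orders of QZD cannot improve on the theorem, since the lower bounds make no perturbative assumption.

The results are asymptotic in length and leakage, and the constants apply to static Hamiltonians. The designs of Secs. IV B and IV C need bulk energies controlled on the scale $\Omega$. The best one-way constant for a single chain remains open. Our results place it between $2\pi/\sqrt3$ and $\pi(9+5\sqrt3)/12$.

## Appendix A: Why small leakage implies an effective Hamiltonian

Let $b(t)=\langle R|U(t)|L\rangle$, and write
$$
U(T/2)|L\rangle=a|L\rangle+b(T/2)|R\rangle+\chi,\qquad\|\chi\|\le\sqrt\delta .
$$
Applying $\langle R|U(T/2)$ gives $|b(T)|\le2|b(T/2)|+\sqrt\delta$. Thus $|b(T/2)|\ge1/4$ for small $\delta$. Applying $QU(s)$ instead, with $0\le s\le T/2$, gives $\|QU(s)|R\rangle\|\le12\sqrt\delta$.

The function $\|QU(s)P\|$ is subadditive. It is also even, because it depends only on the smallest singular value of $A(s)=A(-s)^\dagger$. This proves the first bound in Eq. (1). It follows that, for $|s|,|t|\le T$,
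$$
\|A(s+t)-A(s)A(t)\|=\|PU(s)Q\,QU(t)P\|\le C\delta. \tag{A1}
$$

The matrix $A(T)$ lies within $C\delta$ of its unitary polar factor $D$. Since $|D_{RL}|\ge1/2$, the two eigenvalues of $D$ are at distance at least one. Equation (A1) gives $\|[A(t),D]\|\le C\delta$. In an orthonormal eigenbasis of $D$, the off-diagonal entries of $A(t)$ are therefore $O(\delta)$. Each diagonal entry has modulus $1-O(\delta)$ and is multiplicative up to $O(\delta)$.

Let $\phi(t)$ be the continuous argument of one diagonal entry, with $\phi(0)=0$. On the triangle $s,t\ge0$, $s+t\le T$, the function $\phi(s+t)-\phi(s)-\phi(t)$ stays within $C\delta$ of $2\pi\mathbb Z$. It is continuous and vanishes at the origin, so its modulus is at most $C\delta$.

We finish with a doubling argument in the spirit of Hyers [13]. Put $f(t)=\phi(t)-t\phi(T)/T$, and let $|f|$ take its maximum $M$ on $[0,T]$ at $t_0$.

- If $t_0\le T/2$, then $M\ge|f(2t_0)|\ge2M-C\delta$.
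- If $t_0>T/2$, then $f(T)=0$ gives $|f(T-t_0)|\ge M-C\delta$. Doubling gives $M\ge2M-3C\delta$.

In both cases $M=O(\delta)$. Take $h$ diagonal in the eigenbasis of $D$, with the two values of $-\phi(T)/T$ as entries. This proves Eq. (1) for $t\ge0$, and negative times follow by taking adjoints. ∎

## Appendix B: Derivation of Eq. (2)

We use exponential weights, as in the Combes–Thomas method [14]. Let $\Theta_j$ project onto positions at least $j$. For $\mu>0$, set $\psi_\mu(s)=e^{\mu(X-2)}\Theta_2U(s)|L\rangle$.

This vector starts at zero and evolves under $\Theta_2e^{\mu X}He^{-\mu X}\Theta_2$, with a source fed by column 1. The anti-Hermitian part of the generator has norm at most $v\sinh\mu$. The source has norm at most $Cv\sqrt\delta$ by Eq. (1). Grönwall's inequality gives, for $j\ge2$ and $|s|\le T$,
$$
\|\Theta_jU(s)|L\rangle\|\le C\sqrt\delta\,v|s|\,e^{v|s|\sinh\mu-\mu(j-2)}. \tag{B1}
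$$
The reflected estimate holds for $|R\rangle$.

For $\Theta=\Theta_{\lceil d/2\rceil}$, we have
$$
\langle R|U(t)|L\rangle=\langle R|[\Theta,U(t)]|L\rangle=-i\int_0^t\langle R|U(t-s)[\Theta,H]U(s)|L\rangle\,ds .
$$
The commutator $[\Theta,H]$ has norm at most $v$. It acts on two middle columns, each at distance at least $d/2-1$ from both ends. On these columns, both $U(s)|L\rangle$ and $U(s-t)|R\rangle$ have norm at most $C\sqrt\delta$.

One of $|s|$ and $|t-s|$ is at most $(1-\varepsilon)d/(2v)$. Choose $\mu\le1$ with $(1-\varepsilon)\sinh\mu<\mu$. Equation (B1) improves the corresponding norm to $C\sqrt\delta\,d\,e^{-c_\varepsilon d}$. Integrating, with $v|t|\le d$, gives Eq. (2). ∎

## Appendix C: Derivation of Eqs. (11) and (12)

Constants in this appendix may depend on $N$, $r$ and $\kappa$. Let $V$ be the block of $H_\kappa$ that maps the ends into the bulk. On the bulk, $B$ is invertible, and the two columns of $B^{-1}V$ are
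$$
u=\frac{g_L}{J}\big(|3\rangle-|5\rangle+\cdots\big),\qquad
w=\frac{g_R}{J}\big(|N-2\rangle-|N-4\rangle+\cdots\big).
$$
Each has $(N-2)/2$ terms. They are orthogonal, and $\|w\|=r\|u\|$. They give
$$
h=-V^\dagger B^{-1}V=\pm\Omega\,(|1\rangle\langle N|+\text{h.c.}).
$$

Let $\alpha(t)$ and $\chi(t)$ be the end and bulk parts of the state. The two eigenvalues of $H_\kappa$ near zero are $O(\lambda^2)$, and their joint spectral projector is $P+O(\lambda)$. Hence $\chi=O(\lambda)$ at all times.

With $\Xi=(B+\kappa\Omega)^{-1}V$, the Schrödinger equation gives the exact identity
$$
i\frac{d}{dt}(\alpha-\Xi^\dagger\chi)=-V^\dagger\Xi\,\alpha .
$$
Here $\Xi^\dagger\chi=O(\lambda^2)$ and $-V^\dagger\Xi=h+O(\lambda^4)$. Integrating over a time $O(\lambda^{-2})$ gives $\alpha=e^{-iht}|1\rangle+O(\lambda^2)$, which is Eq. (11).

The eigenvalues $\beta_n$ of $B$ are simple. Let $\phi_n$ be real normalized eigenvectors. By nondegenerate perturbation theory [15], the corresponding eigenvalues of $H_\kappa$ are
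$$
\beta_n+\kappa\Omega+\lambda^2s_n+O(\lambda^3),
$$
where $s_n$ does not depend on $\kappa$. Their eigenvectors are $\phi_n+O(\lambda)$, with overlap $\langle\phi_n|u\rangle+O(\lambda^2)$ with $|1\rangle$. The component of the state on these modes is therefore $e^{-i\kappa\theta}W(t)u+O(\lambda^2)$, where
$$
W(t)=\sum_ne^{-i(\beta_n+\lambda^2s_n)t}|\phi_n\rangle\langle\phi_n| .
$$

The remaining component $\psi_s$ satisfies $H_\kappa\psi_s=O(\lambda^2)$. The bulk rows of this relation give $Q_0\psi_s=-\eta+O(\lambda^2)$, with $\eta=u\cos\theta\mp iw\sin\theta$. Thus
$$
\chi=e^{-i\kappa\theta}W(t)u-\eta+O(\lambda^2).
$$
Since $\|\eta\|=\rho\|u\|$, taking the squared norm gives Eq. (12) with $Z=\langle\eta|W(t)u\rangle$.

Finally, let $r=1$, $\kappa=0$ and $t_0=(N-1)/J$. Then
$$
\ell_0(t_0)=2\|u\|^2-2\,\mathrm{Re}\langle u|e^{-iBt_0}u\rangle+O(\lambda^3).
$$
Label the modes by odd $n$ with $|n|\le N-3$, and put $y_n=n\pi/(2N-2)$. The sine eigenvectors of $B$ give
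$$
\beta_n=2J\sin y_n,\qquad\frac{|\langle\phi_n|u\rangle|^2}{\|u\|^2}=\frac{\cot^2y_n}{(N-1)(N-2)} .
$$
As $N\to\infty$, these weights tend to $4/(\pi n)^2$, which sum to one, and $e^{-i\beta_nt_0}\to-1$ for each $n$. Hence $\ell_0(t_0)/(4\|u\|^2)\to1$, and Eq. (14) is saturated. ∎

## Appendix D: How to attain the two-way limit

We first construct a spectral measure and then turn it into a ladder. For odd $n$, define on the circle
$$
\mathcal K(y)=\frac{\sin ny\,|\sin ny|}{4(1-\cos y)} .
$$
Every trigonometric polynomial $q$ of degree at most $n$ satisfies
$$
\int_{-\pi}^{\pi}q\,\mathcal K\,dy=q'(0),\qquad\text{and}\qquad\int_{-\pi}^{\pi}|\mathcal K|\,dy=\frac{\pi n}2. \tag{D1}
$$
This is a continuous analogue of Riesz's interpolation formula [16]. To verify it, use
$$
\int_{-\pi}^\pi\frac{\sin jy\,\sin ly}{1-\cos y}\,dy=2\pi\min(j,l),\qquad
\sin z\,|\sin z|=\sum_{l\text{ odd}}\frac{8\sin lz}{\pi l(4-l^2)} .
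$$
The coefficients of the series sum to $2/\pi$ by telescoping, and they decay as $l^{-3}$, which justifies termwise integration. Hence $\int\sin(jy)\,\mathcal K\,dy=j$ for $1\le j\le n$. Cosines integrate to zero because $\mathcal K$ is odd. The second formula in Eq. (D1) is the case $j=l=n$ of the integral.

Let $\mathcal K_\pm$ be the positive and negative parts of $\mathcal K$. Put $a=n^{-2}$ and
$$
f_\pm(y)=\int_{-a}^a\mathcal K_\pm(y-s)\,ds .
$$
Each $f_\pm$ has mass $m=\pi na/2$, and $f_+(y)=f_-(-y)$. Integrating Eq. (D1) over translates of $q$ gives
$$
q(a)+\int qf_-\,dy=q(-a)+\int qf_+\,dy. \tag{D2}
$$

Draw $y$ from the measure consisting of a unit point mass at $a$ and the density $f_-$, normalized by $1+m$. Let $\nu$ be the distribution of $E=\sin y$. By Eq. (D2), all odd moments of $\nu$ up to order $n$ vanish.

Put $\Omega=\sin a$ and $T=\pi/(2\Omega)$. The Fourier transform of $\nu$ is
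$$
\hat\nu(t)=e^{-i\Omega t}\,\frac{1+mg(t)}{1+m},\qquad
g(t)=\frac1m\int e^{-i(\sin y-\Omega)t}f_-(y)\,dy .
$$

We claim that $\mathrm{Re}\,g\ge-o(1)$ uniformly in $t$ as $n\to\infty$. Under the normalized density $\mathcal K_-$, the variable $p=ny$ has a density converging pointwise to
$$
\frac{2}{\pi}\,\frac{\min(\sin p,0)^2}{p^2}.
$$
This limit has mass one, so the convergence holds in $L^1$ by Scheffé's lemma. Smoothing over the width $na\to0$ preserves the limit. So does the change of variable $p\mapsto n(\sin(p/n)-\Omega)$, which tends to the identity in $C^1$ on compact sets. Uniformly in $t$, therefore,
$$
\mathrm{Re}\,g(t)=\frac1\pi\int_{-\infty}^{\infty}\cos\frac{pt}{n}\,\frac{\sin^2p}{p^2}\,dp+o(1)=\max\Big\{1-\frac{|t|}{2n},\,0\Big\}+o(1).
$$
It follows that
$$
1-|\hat\nu(t)|^2\le2m\,(1-\mathrm{Re}\,g(t))\le\pi na\,(1+o(1)),\qquad|\mathrm{Im}\,\hat\nu(T)|\to1. \tag{D3}
$$

Now take the Jacobi matrix of $\nu$, truncated to its first $D$ sites. Call its diagonal entries $\omega_0,\omega_1,\dots$ and its couplings $J_0,J_1,\dots$. By Gauss quadrature [17], its spectrum lies in $[-1,1]$, and its spectral measure at site 0 has the moments of $\nu$ up to order $2D-1$. Its survival amplitude $z(t)$ thus differs from $\hat\nu(t)$ by at most $2T^{2D}/(2D)!$ on $[0,T]$. Choose $D>n$ so large that this is $o(m)$. The vanishing odd moments imply that $\omega_j=0$ whenever $2j+1\le n$.

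Build a ladder with two identical legs of couplings $J_j$ and a rung $\omega_j$ between their $j$th sites. Let $L$ and $R$ be site 0 of the two legs. The first rung has index at least $(n+1)/2$, so $L$ and $R$ are at graph distance at least $n+2$. Take $d=n+2$, with position equal to the distance from $L$ capped at $d$.

The even and odd sectors of the ladder are the Jacobi matrices with diagonals $\pm\omega_j$. Their spectral measures are mirror images, so $v\le\|H\|\le1$ and their survival amplitudes are $z$ and $\bar z$. Hence
$$
F=|\mathrm{Im}\,z(T)|^2,\qquad\delta_1=\delta_2=\max_{0\le t\le T}\big(1-|z(t)|^2\big).
$$
By Eq. (D3), these ladders form a Zeno sequence with
$$
\frac{vT\delta_2}{d}\le\frac{\pi}{2\sin a}\cdot\frac{\pi na}{n+2}\,(1+o(1))\longrightarrow\frac{\pi^2}{2}.
$$
∎

## References

1. P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).
2. Y. Mei, *First-order coherent quantum Zeno dynamics and its appearance in tight-binding chains*, arXiv:2312.00180.
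3. A. Wójcik, T. Łuczak, P. Kurzyński, A. Grudka, T. Gdala, and M. Bednarska, Phys. Rev. A **72**, 034303 (2005).
4. G. M. A. Almeida, *Interplay between speed and fidelity in off-resonant quantum-state transfer protocols*, arXiv:1803.10007.
5. A. Kay and C. Tamon, *The strength of weak coupling*, arXiv:2512.08141.
6. L. Morey, R. I. Nepomechie, C. Tamon, L. Vinet, and A. Zhedanov, *Quantum state transfer in zig-zag and dome spin chains: Exact solutions and effective dynamics*, arXiv:2612.13928.
7. I. Marvian and D. A. Lidar, Phys. Rev. Lett. **115**, 210402 (2015).
8. Z. Szabó, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, *Robust quantification of spectral transitions in perturbed quantum systems*, arXiv:2505.19904.
9. X. Zhao, P. Ge, L. You, and B. Wu, *Error and leakage bounds for constrained quantum dynamics*, arXiv:2612.33559.
10. M.-H. Yung, Phys. Rev. A **74**, 030303 (2006).
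11. A. Kay, *A review of perfect state transfer and its application as a constructive tool*, arXiv:0903.4274.
12. M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
13. D. H. Hyers, Proc. Natl. Acad. Sci. USA **27**, 222 (1941).
14. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.
16. M. Riesz, Jahresber. Dtsch. Math.-Ver. **23**, 354 (1914).
17. G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1939), Chap. III.
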